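\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\real}{\mathbb{R}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{Strongly Polynomial Approximation Algorithms for\\
Branching Markov Decision Processes and\\
Min(Max) Probabilistic Polynomial Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the least fixed point of a system of probabilistic max (or min)
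polynomial equations, a maxPPS (or minPPS), can be approximated in
\emph{strongly} polynomial time. For a system in normal form with $n$ variables
and arbitrary real coefficients, additive error $\epsilon$ is achieved with a
number of arithmetic operations and comparisons that is polynomial in $n$ and
$\log\log(1/\epsilon)$ and independent of the coefficients. For rational
coefficients, $\poly(n,\log(1/\epsilon))$ operations on numbers of polynomial
length suffice. In the polynomial time algorithm of Etessami, Stewart and
Yannakakis, already the number of iterations grows linearly with the bit length
of the coefficients.

The same bounds hold for computing $\epsilon$-optimal policies. They apply to
maximizing and to minimizing the extinction probability of a branching Markov
decision process.

The algorithm finds a starting point for Newton's method with the recent price
search of OpenAI, and reads the coefficients only through approximate values of
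determinants. These values are then replaced by those of a compressed system,
which is proved to exist but is never constructed.

We also show that $\Omega(\log\log(1/\epsilon))$ operations are necessary, and
that exact comparison of the least fixed point with a threshold needs more than
$\poly(n)$ operations on real inputs unless the Shub--Smale $\tau$-conjecture
fails. The two-player case remains open: it would give a strongly polynomial
algorithm for simple stochastic games.
\end{abstract}

\section{Introduction}

A Markov Decision Process (MDP) describes a random system that is steered by a
controller. If there are finitely many states, the Bellman optimality equations
are max-linear or min-linear, and the optimal values are found by linear
programming. Many natural processes, however, have a finite description and
infinitely many states. In a multi-type branching process, every individual of a
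population is replaced in each generation by a random set of offspring, whose
distribution depends on the type of the individual. In a \emph{Branching MDP}
(BMDP) \cite{Pliska} a controller picks this distribution from a finite menu, so
as to maximize or to minimize the probability that the population dies out.

Etessami and Yannakakis \cite{rmdp} showed that the optimal extinction
probabilities form the least fixed point $q^*$ of a system $x=P(x)$ in which
every $P_i$ is a maximum (or every $P_i$ is a minimum) of polynomials with
non-negative coefficients of sum at most $1$. These systems, called
\textbf{max/minPPSs}, also describe termination in controlled stochastic
context-free grammars and in 1-exit Recursive MDPs. The vector $q^*$ can be
irrational, and comparing it with a rational number is PosSLP-hard \cite{rmc}, so
the natural task is to approximate it. Etessami, Stewart and Yannakakis
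\cite{ESY} proved that error $2^{-j}$ can be achieved in time polynomial in $j$
and in the encoding length $|P|$ of the system. Their Generalized Newton's Method
(GNM) makes $j+O(|P|)$ iterations and solves a linear program in each.

This bound is only weakly polynomial, because the number of operations grows with
the number of digits of the probabilities. For finite MDPs that dependence was
recently removed by OpenAI's strongly polynomial algorithm for linear programming
\cite{OpenAI}. Using this algorithm inside GNM is not enough. Consider
\[
x_1=(\tfrac12+\zeta)x_1^2+\tfrac12-\zeta,\qquad x_2=(1-\zeta)x_1x_2+\zeta .
\]
As $\zeta\to0$ we have $q_2^*\to1/5$. The $k$-th Newton iterate from $0$ has
$1-x_1\ge2^{-k}$ and $x_2\le2^k\zeta$, so even constant accuracy takes about
$\log(1/\zeta)$ iterations. The example also shows that the coefficients cannot
simply be rounded, since a tiny survival probability of one type can decide the
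fate of another.

In this paper we remove the dependence on the coefficients altogether, for both
maxPPSs and minPPSs. Let $n$ be the number of variables of the system in the
usual normal form. We prove the following (Theorems \ref{main} and \ref{policy}).
\begin{itemize}
\item For arbitrary real coefficients, a vector within $2^{-j}$ of $q^*$ and a
$2^{-j}$-optimal policy can be computed deterministically with $\poly(n,\log j)$
additions, subtractions, multiplications, divisions and comparisons.
\item For rational coefficients, this can be done with $\poly(n,j)$ operations on
numbers of $\poly(|P|,j)$ bits, that is, in strongly polynomial time in the
Turing model.
\end{itemize}
The second statement implies the main theorem of \cite{ESY}. To our knowledge no
polynomial bound independent of the coefficients was known for either kind of
BMDP.

The proof has two parts. In the first we work with the survival probabilities
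$\one-q^*$ and measure errors multiplicatively. In this metric Newton's method
converges quadratically from any point within a factor $1+O(1/n)$ of the
solution, however badly conditioned the system is. A Newton step confined to a
small box also gives partial information about the direction in which the
solution lies. This information is enough for the price search of \cite{OpenAI},
which acts as a multi-dimensional binary search on the exponents of the survival
probabilities. We carry out the steps so that they use only approximate values of
the minors of one matrix.

In the second part we remove the remaining dependence on the size of the
exponents. The logarithms of the minors turn out to be small integer combinations
of polynomially many of them, up to a bounded error. We can therefore compress
them in the manner of Frank and Tardos \cite{FT}, and hand the compressed values
to the algorithm of the first part. Using quantifier elimination, we prove that
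these false answers are true answers for another max/minPPS with almost the same
least fixed point.

Finally we examine how far the result can be pushed. The dependence on $j$ cannot
be lower than $\log j$. With $L$-bit coefficients, exact thresholds and exactly
optimal policies take $\poly(n,\log L)$ operations, and under the
$\tau$-conjecture no $\poly(n)$ bound for thresholds holds over the reals. We do
not obtain a strongly polynomial algorithm for two-player branching games. We
show that one would solve Condon's simple stochastic games \cite{Condon} exactly
in strongly polynomial time.

\medskip

\noindent{\bf Related work:}
Newton-type methods for systems with min and max were studied by Esparza,
Gawlitza, Kiefer and Seidl \cite{EGKS}, without polynomial bounds. For systems
without min and max, \cite{ESY-BP} gives a polynomial time approximation
algorithm and shows that the strict threshold problem is equivalent to PosSLP,
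and \cite{EGK} decides in strongly polynomial time whether $q^*=\one$. Meiburg
\cite{Meiburg} decides thresholds for max/minPPSs by guessing a policy and
checking it with a PosSLP oracle. We take the linearization of a max/minPPS, and
the use of $\one-q^*$ as the scale for errors, from \cite{ESY,ESY-BP}.

We rely on two results of the preprint \cite{OpenAI}, the price search and
strongly polynomial linear programming, both stated in Section \ref{defs}. The
search is also presented in \cite{Fearnley,LXF}. The idea of searching over
scalings of a matrix, and that of compressing the logarithms of its minors online
(``minor calibration''), appear in \cite{OpenAI} as well; see also \cite{LP50}.
Sections \ref{polytope} and \ref{compress} develop the versions needed here, with
full proofs. In particular, our compression has to preserve an output that is a
nonlinear algebraic function of the input. Asadi, Chatterjee, Ibsen-Jensen and
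Totzke \cite{ACIT} nest two price searches, as we do, to approximate finite
concurrent games in polynomial time. Lu, Xiao and Fang \cite{LXF} use fixed
points clipped to a box, and a comparison-based Frank--Tardos decomposition, for
finite games with few random vertices.

\section{Definitions and Background}\label{defs}

Logarithms are to base $2$, and $\|\cdot\|$ is the maximum norm. Inequalities,
products, quotients, maxima and minima of vectors are coordinate-wise. For
positive vectors we put $\dist(x,y)=\|\log x-\log y\|$. A \emph{floating point
number} is an integer times a power of $2$, with the integer and the exponent
written in binary.

\begin{definition}
A {\bf maxPPS in simple normal form (SNF)} is a system of equations $x_i=P_i(x)$,
$i=1,\dots,n$, each of which has one of three forms:
\begin{itemize}
\item {\tt Form L}: $P_i(x)=a_{i0}+\sum_{k=1}^n a_{ik}x_k$, where all
$a_{ik}\ge0$ and $\sum_{k=0}^n a_{ik}\le1$;
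\item {\tt Form Q}: $P_i(x)=x_kx_l$;
\item {\tt Form M}: $P_i(x)=\max\{x_k,x_l\}$.
\end{itemize}
A {\bf minPPS} has $\min$ in place of $\max$, and a {\bf max-minPPS} may have
both. We write $a$ for the vector of all coefficients $a_{ik}$, and call it
{\bf valid} if it meets the conditions in form L.
\end{definition}

The map $P$ is monotone on $[0,1]^n$ and has a least fixed point (LFP) $q^*$. A
\emph{policy} $\sigma$ selects one of the two variables in every equation of form
M. We write $q^*_\sigma$ for the LFP of the resulting system, and call $\sigma$
\emph{$\epsilon$-optimal} if $\|q^*_\sigma-q^*\|\le\epsilon$.

A BMDP gives one equation for each type: the maximum or minimum, over the actions
of that type, of the generating polynomial of the offspring distribution. Adding
auxiliary variables puts such a system in SNF and preserves its LFP and its
$\epsilon$-optimal policies \cite[Section 2]{ESY}. The conversion only copies the
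probabilities. The resulting $n$ is linear in the number of types and rules plus
the total binary length of the offspring counts. From now on all systems are in
SNF.

An \emph{operation} is an addition, subtraction, multiplication, division or
comparison of real numbers, or one step of a Turing machine on bit strings. The
only real constants are $0$ and $1$. Rounding, roots and logarithms are not
available. A rational input is given by its numerator and denominator. An
algorithm is \emph{strongly polynomial} if its number of operations is polynomial
in $n$ and in the number $j$ of requested bits, and all numbers it computes have
length polynomial in $|P|$ and $j$ (cf.\ \cite{GLS}).

We use four known results.

\begin{theorem}[Price search; {\cite[Theorem 2]{OpenAI}}, in the form proved in
\cite{LXF}]\label{prices}
There is a deterministic algorithm that, given integers $d,R\ge1$, queries
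vectors $p\in\rat^d$, receives labels $z\in\{\pm1\}^d$ for each, and outputs
$\hat p\in\rat^d$ after $\poly(d,\log(R+1))$ bit operations, with the following
guarantee. Let $h\in\{\pm1\}$ and $t\in\Z^d$ with $\|t\|\le R$. Suppose that for
every query $p$ and every $i$,
\[
t_i-hp_i=\max_l\,(t_l-hp_l)\ge0\quad\Longrightarrow\quad z_i=h .
\]
Then $h\hat p\ge t$. The same output works for all such pairs $(h,t)$.
\end{theorem}

\begin{theorem}[\cite{OpenAI}; see also \cite{LP50}]\label{lp}
A linear program with real data can be solved deterministically with a number of
operations polynomial in its numbers of variables and constraints.
\end{theorem}

\begin{theorem}[Quantifier elimination \cite{Renegar}]\label{qe}
Consider an existential formula over $\real$ with $\nu$ quantified and $\ell$
free variables, built from $m\ge2$ integer polynomials of degree at most $d$,
$d\ge2$, with coefficients of at most $L$ bits. It is equivalent to a Boolean
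combination of sign conditions on at most $(md)^{O(\ell\nu)}$ integer polynomials
in the free variables. These have degree at most $(md)^{O(\nu)}$ and coefficients
of at most $(L+\ell)(md)^{O(\nu)}$ bits.
\end{theorem}

\begin{theorem}[Simultaneous approximation \cite{LLL}]\label{lll}
Given $y\in\rat^s$ and a rational $0<\epsilon<1$, one can find in polynomial time
an integer $1\le q\le2^{s^2}\epsilon^{-s}$ and $z\in\Z^s$ with
$\|qy-z\|\le\epsilon$.
\end{theorem}

We apply Theorem \ref{prices} in the following multiplicative form, which is
derived in Appendix \ref{appA}.

\begin{lemma}\label{search}
Let $R_1<R_2$ be integers, let $\gamma,\kappa>0$ be rationals, and let
$x^*\in[2^{R_1},2^{R_2}]^d$ be unknown. Suppose that for any floating point
vector $v$ in this cube we can request labels $z\in\{\pm1\}^d$ such that, for
$h=\pm1$ and all $i$,
\begin{equation}\label{label}
h\log\frac{x^*_i}{v_i}\ \ge\
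\max\Big\{\gamma,\ \max_l\,h\log\frac{x_l^*}{v_l}-\kappa\Big\}
\quad\Longrightarrow\quad z_i=h .
\end{equation}
Then we can find a floating point vector $v$ in the cube with
$\dist(v,x^*)\le\gamma+\kappa$. The number of requests and of bit operations is
polynomial in $d$ and in the bit lengths of $R_1,R_2,\gamma,\kappa$.
\end{lemma}

\section{Combining Newton's method with a search over scales}\label{newton}

This section gives an algorithm for a slightly perturbed system. It sees the
coefficients only through an oracle, and its cost depends doubly logarithmically
on the size of the perturbation. In Section \ref{perturb} we define the
perturbation and the oracle, and state the central claim. In Section
\ref{polytope} we use the oracle to approximate a polytope. In Section \ref{box}
we define a Newton step inside a box and compute it. Section \ref{oraclealg} puts
these together.

\subsection{Survival probabilities and their perturbation}\label{perturb}

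Let $\bar P(u)=\one-P(\one-u)$. The vector $u^*=\one-q^*$ is the greatest fixed
point of $\bar P$ in $[0,1]^n$. For the three forms, $\bar P_i(u)$ equals
\[
\bar a_i+\sum_{k=1}^n a_{ik}u_k,\qquad u_k+u_l-u_ku_l,\qquad
\max\{u_k,u_l\}\ \text{ or }\ \min\{u_k,u_l\},
\]
where $\bar a_i=1-\sum_{k=0}^na_{ik}\ge0$. A minPPS gives $\max$, and a maxPPS
gives $\min$. For $0<\eta\le1$ define
\[
F(u)=\eta\one+\bar P(u).
\]
Call a continuous map $H$ from $[0,1]^n$ or $\real^n_{\ge0}$ to $\real^n$
\emph{regular} if it is monotone and $H_i(tu)>tH_i(u)$ for all $i$, all $u$ and
all $0<t<1$. The map $F$ is regular on $[0,1]^n$. For instance, in form Q we have
$F_i(tu)-tF_i(u)=(1-t)(\eta+tu_ku_l)$.

\begin{lemma}\label{compare}
Let $H$ be regular, let $x,y$ be positive vectors in its domain, and let $t\ge1$.
Suppose that for every $i$, either $x_i\le ty_i$, or both $x_i\le H_i(x)$ and
$y_i\ge H_i(y)$. Then $x\le ty$.
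\end{lemma}
\begin{proof}
Otherwise $\lambda=\max_i x_i/y_i>t$. At an index $i$ attaining this maximum,
$y_i\ge H_i(y)\ge H_i(x/\lambda)>H_i(x)/\lambda\ge x_i/\lambda=y_i$, a
contradiction.
\end{proof}

\begin{definition}
Let $H$ be regular and let $0<v^-\le v^+$ lie in its domain. The {\bf box
solution} of $H$ on $[v^-,v^+]$ is the fixed point of
$u\mapsto\max\{v^-,\min\{v^+,H(u)\}\}$. Equivalently, it is the vector $u$ in the
box with $u_i\le H_i(u)$ whenever $u_i>v_i^-$, and $u_i\ge H_i(u)$ whenever
$u_i<v_i^+$.
\end{definition}

It exists by Tarski's theorem and is unique by Lemma \ref{compare}. Let $u^\eta$
be the box solution of $F$ on $[\eta\one,\one]$. Since $F\ge\eta\one$, it is the
only solution in $[0,1]^n$ of $u=\min\{\one,F(u)\}$.

\begin{lemma}\label{limit}
As $\eta$ decreases to $0$, $u^\eta$ decreases to $u^*$. Moreover, some policy
$\sigma$ has $q^*_\sigma=q^*$.
\end{lemma}
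\begin{proof}
The greatest fixed point of a monotone map increases with the map. Hence $u^\eta$
is monotone in $\eta$ and $u^\eta\ge u^*$. Its limit is a fixed point of
$\bar P$, so it equals $u^*$. For the second claim (due to \cite{rmdp}), choose
for each $\eta$ a policy that attains all maxima or minima at $u^\eta$. Then
$u^\eta$ is also the perturbed solution for that policy. One policy is chosen for
a sequence of $\eta$ tending to $0$, and the first claim applies to it.
\end{proof}

The \emph{linear parts} of equation $i$ are the following linear forms $\ell(u)$:
the form $\sum_{k\ge1}a_{ik}u_k$ in form L, the form $u_k+u_l$ in form Q, and the
two forms $u_k$ and $u_l$ in form M. Put $s=1$ for a minPPS and $s=-1$ for a
maxPPS. Let $B$ be the matrix, in the $2n$ variables $(u,z)$, with one row
\[
s\,(u_i-\ell(u)-z_i)
\]
for each $i$ and each linear part $\ell$ of equation $i$. Let $\PP$ consist of
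all minors of $B$ and all $\bar a_i$, regarded as integer polynomials in $a$.

\begin{definition}
A {\bf $b$-bit oracle} for $(a,\eta)$ takes the name of a polynomial $p\in\PP$
and returns a real number $t$ with $|t-p(a)|\le2^{-b}|p(a)|$. It also returns
$\eta$ on request, with relative error at most $2^{-b}$.
\end{definition}

The rest of this section proves the following claim.

\begin{proposition}\label{oracle}
There is a deterministic algorithm $\A$ with the following properties. Its input
consists of the equations of a max/minPPS without their coefficients, positive
integers $j$ and $E$, and a $b$-bit oracle, for a suitable $b=O(n+j)$, for a pair
$(a,\eta)$ with $a$ valid and $2^{-E}\le\eta\le1$. It outputs $v$ with
$\|v-u^\eta\|\le2^{-j-2}$, using $\poly(n,\log j,\log E)$ operations and oracle
calls.

If the answers of the oracle are floating point numbers, $\A$ can also be
implemented on a Turing machine in time polynomial in $n$, $j$, $\log E$ and the
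length of the answers.
\end{proposition}

\subsection{Approximating a polytope from its minors}\label{polytope}

Let $B'$ consist of $r\ge1$ rows of $B$, let $d=2n$, and let
$\omega\in\real^d_{>0}$ be known. Put $A=B'\diag(\omega)$ and
\[
C=\{y\in[-1,1]^d: Ay\ge0\},\qquad \mu_i=\max_{y\in C}(Ay)_i .
\]
Rounding the entries of $A$ could change $C$ drastically. We shall see that
rounding is safe once the slacks are measured on the scale $\mu$. For
$\nu\in\real^r_{>0}$ let $W_\nu=\{(y,Ay/\nu):y\in\real^d\}$. Call two subspaces
\emph{$\xi$-close} if every vector $x$ in either one is within $\xi\|x\|$ of the
other.

\begin{lemma}\label{subspace}
Given $\nu$ and $0<\xi<1$, we can compute with $\poly(n)$ operations and oracle
calls a matrix $\tilde Z$ whose column space is $\xi$-close to $W_\nu$. An oracle
with $O(n+\log(1/\xi))$ bits suffices.
\end{lemma}
\begin{proof}
$W_\nu$ is the column space of the matrix $V$ that stacks the identity on top of
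$\diag(\nu)^{-1}A$. Every minor of $V$ is a known factor times $0$, $1$ or a
minor of $B$. We can therefore obtain it with relative error
$\xi'=\xi/(4d3^d)$.

Choose rows $i_1,\dots,i_d$ in turn. Let $D_t(i)$ be the minor of $V$ on rows
$i_1,\dots,i_{t-1},i$ and columns $1,\dots,t$, let $\tilde D_t(i)$ be its
approximation, and let $i_t$ maximize $|\tilde D_t(i)|$. The first $t$ columns
are independent, so $D_t(i_t)\ne0$ by induction. Put $Z_{it}=D_t(i)/D_t(i_t)$ and
$\tilde Z_{it}=\tilde D_t(i)/\tilde D_t(i_t)$. We allow entries of $\tilde Z$
other than $0$ and $1$ to be truncated by up to $\xi'$.

By cofactor expansion, column $t$ of $Z$ is a combination of the first $t$
columns of $V$, with a non-zero coefficient on column $t$. So $Z$ has column
space $W_\nu$. The entries of $Z$ and $\tilde Z$ differ by at most $4\xi'$ and
have absolute value at most $2$. In both matrices the rows $i_1,\dots,i_d$ form a
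lower triangular matrix with unit diagonal. Forward substitution gives
$\|c\|\le3^d\min\{\|Zc\|,\|\tilde Zc\|\}$ for all $c$. Hence
$\|Zc-\tilde Zc\|\le4d\xi'\|c\|\le\xi\min\{\|Zc\|,\|\tilde Zc\|\}$.
\end{proof}

\begin{lemma}\label{hausdorff}
Suppose $2^{-E}\le\mu_i\le16$ for all $i$. Given $0<\delta<1$, we can compute a
system of $O(n)$ linear constraints, in $O(n)$ variables, whose projection
$\tilde C$ is within Hausdorff distance $\delta$ of $C$. This takes
$\poly(n,\log E)$ operations and calls to an oracle with $O(n+\log(1/\delta))$
bits.
\end{lemma}
\begin{proof}
Let $\Pi(\nu,\xi)$ be the set of $(\tilde y,\tilde w)$ in the column space of
$\tilde Z$ with $\|(\tilde y,\tilde w)\|\le1+\xi$ and $\tilde w\ge-\xi\one$. Let
$y^{(i)}\in C$ attain $\mu_i$, and let $y^\circ\in C$ be the average of the
$y^{(i)}$, so that $Ay^\circ\ge\mu/r$. Put $\rho=\max_i\nu_i/\mu_i$ and
$t=3\xi r\rho$. Closeness of the subspaces gives two facts.
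\begin{itemize}
\item[(a)] If $y\in C$ and $Ay\le\nu$, then $\Pi(\nu,\xi)$ has a point within
$\xi$ of $(y,Ay/\nu)$.
\item[(b)] Every point of $\Pi(\nu,\xi)$ is within $2\xi$ of some $(y,Ay/\nu)$.
This $y$ has $\|y\|\le1+3\xi$ and $Ay\ge-3\xi\nu$, and therefore
$y'=(y+ty^\circ)/(1+3\xi+t)$ lies in $C$.
\end{itemize}

We first locate $\mu$ by Lemma \ref{search}, with $\gamma=4$ and $\kappa=1/2$. At
a request $\nu$, take $\xi=1/(60r)$ and maximize each $\tilde w_i$ over
$\Pi(\nu,\xi)$, using Theorem \ref{lp}. Give label $+1$ exactly when the maximum
is at least $1/2$.

Suppose the premise of \eqref{label} holds at $i$ with $h=1$. Let
$\lambda=\max_l\mu_l/\nu_l\ge1$. Fact (a), applied to $y^{(i)}/\lambda$, gives a
point with $\tilde w_i\ge2^{-1/2}-\xi>1/2$. Suppose instead that it holds with
$h=-1$, so that $\nu_i/\mu_i\ge\max\{16,\rho/\sqrt2\}$. In fact (b) we have
$(Ay)_i\le(1+3\xi+t)\mu_i$. So every point of $\Pi(\nu,\xi)$ has
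\[
\tilde w_i\le2\xi+(1+3\xi)/16+3\sqrt2\,\xi r<1/2 .
\]
The labels are thus correct, and we find $\nu$ with $\dist(\nu,\mu)\le4.5$.

Now multiply $\nu$ by $32$, so that $\mu\le\nu$ and $\rho\le1024$. Take
$\xi=\delta/(10^4r)$, and let $\tilde C$ be the projection of $\Pi(\nu,\xi)$ onto
$\tilde y$. By (a), every point of $C$ is within $\xi$ of $\tilde C$. In (b) we
have $\|y'-y\|\le2t+3\xi$, so every point of $\tilde C$ is within
$2t+5\xi\le\delta$ of $C$.
\end{proof}

\subsection{A Newton step inside a box}\label{box}

Fix $v\in[2^{-E},1]^n$ and $0<\theta\le1/4$. Put $v^-=(1-\theta)v$ and
$v^+=\min\{\one,(1+\theta)v\}$, and let $\phi$ be the box solution of $F$ on
$[v^-,v^+]$. The next lemma explains why $\phi$ is useful both near to and far
from $u^\eta$.

\begin{lemma}\label{useful}
\begin{itemize}
\item[(i)] If $\dist(v,u^\eta)\le\theta/2$, then $\phi=u^\eta$.
\item[(ii)] Let $h=\pm1$, $D_l=h\log(u_l^\eta/v_l)$ and $D=\max_lD_l$. If
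$D_i\ge\max\{\theta/4,\,D-\theta/4\}$, then $h\log(\phi_i/v_i)\ge\theta/4$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), $u^\eta$ lies in the box and meets the conditions for a box solution. For
(ii) let $t=\max\{1,2^{D-\theta}\}$.

If $h=1$, then $u^\eta\le tv^+$, because $1+\theta\ge2^\theta$ and
$u^\eta\le\one$. For each $l$, either $\phi_l=v_l^+$, or $\phi_l\ge F_l(\phi)$.
As $u^\eta\le F(u^\eta)$, Lemma \ref{compare} gives $u^\eta\le t\phi$.

If $h=-1$, then $v^-\le tu^\eta$, because $1-\theta\le2^{-\theta}$. For each $l$,
either $\phi_l=v^-_l$, or $u^\eta_l=1$, or else $\phi_l\le F_l(\phi)$ and
$u^\eta_l=F_l(u^\eta)$. Lemma \ref{compare} gives $\phi\le tu^\eta$.

In both cases
$h\log(\phi_i/v_i)\ge D_i-\log t=\min\{D_i,\,D_i-D+\theta\}\ge\theta/4$.
\end{proof}

Let $F^v$ be the linearization of $F$ at $v$, as in \cite{ESY}. It agrees with
$F$ in forms L and M, and in form Q it is
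\[
F^v_i(u)=\eta+v_kv_l+(1-v_l)u_k+(1-v_k)u_l=F_i(u)+(u_k-v_k)(u_l-v_l).
\]
We can write $F^v(u)=m+\Lambda(u)$, where $\eta\one\le m\le2\cdot\one$ and
$\Lambda$ is monotone and positively homogeneous. So $F^v$ is regular on all of
$\real^n_{\ge0}$. Let $\psi$ be its box solution on $[v^-,v^+]$.

\begin{lemma}\label{second}
$\dist(\phi,\psi)=O(\theta^2)$.
\end{lemma}
\begin{proof}
Let $x$ and $y$ be the box solutions of $m_1+\Lambda$ and $m_2+\Lambda$, where
$0<m_1\le tm_2$ and $t\ge1$. If $x_i>y_i$, then $x_i\le(m_1+\Lambda(x))_i$ and
$ty_i\ge(m_1+\Lambda(ty))_i$. Lemma \ref{compare}, applied to $x$ and $ty$, gives
$x\le ty$. Now $\phi$ is the box solution of $m'+\Lambda$ for
$m'=m+F(\phi)-F^v(\phi)$, and $|m'-m|\le\theta^2m$. Apply the observation in both
directions.
\end{proof}

The box introduces both a maximum and a minimum, so $\psi$ is not given by a
single linear program. We compute it by releasing coordinates from one face of
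the box one at a time, as in Chandrasekaran's method for linear complementarity
problems \cite{Chandra}.

To treat both kinds of system at once, write $x\preceq y$ for $sx\le sy$. Let
$(\alpha,\beta)=(v^-,v^+)$ if $s=1$, and $(\alpha,\beta)=(v^+,v^-)$ if $s=-1$.
For $S\subseteq\{1,\dots,n\}$ let $X_S$ be the set of positive vectors $u$ with
\[
u\succeq\alpha,\qquad u_i\succeq\beta_i\ \ (i\notin S),\qquad
u_i\succeq F^v_i(u)\ \ (i\in S).
\]
If $X_S\ne\emptyset$, monotonicity shows that its $\preceq$-infimum $u^S$ belongs
to $X_S$. By minimality, $u^S_i=\beta_i$ for $i\notin S$, and $u^S_i$ equals
$\alpha_i$ or $F^v_i(u^S)$ for $i\in S$. Define the \emph{excess} of a positive
vector by $\ex(u)=\max\{0,\max_i s\log(u_i/\beta_i)\}$.

\begin{lemma}\label{sets}
Suppose $X_S\neq\emptyset$. Then $\psi\preceq u^S$, and at least one of the
following holds:
\begin{itemize}
\item[(i)] $u^S\in X_{S\cup\{i\}}$ for some $i\notin S$;
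\item[(ii)] $\dist(u^S,\psi)\le\ex(u^S)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\psi_i\succ u^S_i$, then $\psi_i\ne\alpha_i$ and $i\in S$. Hence
$\psi_i\preceq F^v_i(\psi)$ and $u_i^S\succeq F^v_i(u^S)$. Lemma \ref{compare},
with $t=1$, gives $\psi\preceq u^S$.

Suppose (i) fails. Then $u^S_i=\beta_i\prec F^v_i(u^S)$ for all $i\notin S$. Thus
every $i$ satisfies $u^S_i=\alpha_i$, or $\psi_i=\beta_i$, or both
$u_i^S\preceq F^v_i(u^S)$ and $\psi_i\succeq F^v_i(\psi)$. In the first two cases
$s\log(u^S_i/\psi_i)\le\ex(u^S)$. Lemma \ref{compare}, with $t=2^{\ex(u^S)}$,
extends this inequality to all $i$, which gives (ii).
\end{proof}

\begin{lemma}\label{solve}
Let $\delta>0$ be below a suitable absolute constant. There is a procedure
$\mathrm{Solve}(S)$, for $S\ne\emptyset$, which either fails or returns a vector
$\tilde u$, such that:
\begin{itemize}
\item[(i)] if it returns $\tilde u$, then $X_S\ne\emptyset$ and
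$u^S\preceq\tilde u$;
\item[(ii)] if $X_S\ne\emptyset$ and $v/2\le u^S\le2v$, then it returns
$\tilde u$ with $\dist(\tilde u,u^S)=O(\delta)$.
\end{itemize}
It takes $\poly(n,\log E)$ operations and calls to an oracle with
$O(n+\log(1/\delta))$ bits.
\end{lemma}
\begin{proof}
Let $w_i(u)=v_lu_k+v_ku_l$ in form Q, and $w_i(u)=0$ otherwise. The inequality
$u_i\succeq F^v_i(u)$ holds if and only if $u_i\succeq\ell(u)+m_i-w_i(u)$ for
every linear part $\ell$ of equation $i$. This is where we use that the system
does not mix $\max$ with $\min$.

Use the oracle to find $\tilde m$ with $|\tilde m-m|\le\delta m$. Let $B'$
consist of the rows of $B$ that belong to $S$, and let $\omega=(2v,4\tilde m)$.
In the variables $(u,z)=\omega y$, the polytope $C$ of Section \ref{polytope} is
given by
\[
|u|\le2v,\qquad|z|\le4\tilde m,\qquad u_i\succeq\ell(u)+z_i\quad
(i\in S,\ \ell\text{ a linear part of equation }i).
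\]
The point $(0,-4s\tilde m)$ shows that all $\mu_i\ge2^{-E}$, and the bounds on
$u$ and $z$ give $\mu_i\le16$. So Lemma \ref{hausdorff} provides $\tilde C$. Let
$Y$ be the set of $(u,z)\in\tilde C$ with
\begin{equation}\label{Y}
u\ge v/3,\quad u\succeq\alpha-2s\delta v,\quad
u_i\succeq\beta_i-2s\delta v_i\ (i\notin S),\quad
|z-\tilde m+w(u)|\le20\delta\tilde m .
\end{equation}
If $Y$ is empty, fail. Otherwise find the $\preceq$-least value $\hat u_i$ of
each $u_i$ on $Y$ by linear programming, and return
$\tilde u=(1+c_1\delta)^s\hat u$, for an absolute constant $c_1$ fixed below.

(i) Take $(u',z')\in Y$. There is $(u,z)\in C$ with $|u-u'|\le2\delta v$ and
$|z-z'|\le4\delta\tilde m$. Since $v_kv_l\le m_i$ in form Q, it follows that
$|z-m+w(u)|\le O(\delta)m$. Hence, for some $t=1-s\cdot O(\delta)$, the positive
vector $u$ satisfies $u\succeq t\alpha$, $u_i\succeq t\beta_i$ for $i\notin S$,
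and $u_i\succeq tm_i+\Lambda_i(u)$ for $i\in S$. Thus $u/t\in X_S$. As
$u'\ge v/3$, we get $u^S\preceq(1+c_1\delta)^su'$ for a suitable $c_1$. This
holds for every point of $Y$, so $u^S\preceq\tilde u$.

(ii) Let $z=m-w(u^S)$. Then $|z|\le3m$, so $(u^S,z)\in C$. The nearby point of
$\tilde C$ satisfies \eqref{Y}, even with $10\delta$ in place of $20\delta$.
Therefore $Y\neq\emptyset$ and $\hat u\preceq u^S+2s\delta v$. Together with (i)
this proves the claim.
\end{proof}

\begin{lemma}\label{step}
There is an absolute constant $c$ such that, for $\theta\le1/(cn)$, we can
compute a vector $I(v,\theta)$ with $\dist(I(v,\theta),\phi)\le cn\theta^2$. This
takes $\poly(n,\log E)$ operations and calls to an oracle with
$O(n+\log(1/\theta))$ bits.
\end{lemma}
\begin{proof}
Take $\delta=\theta^2$, and let $c_2\delta$ be the error bound in Lemma
\ref{solve}(ii). Start with $S_0=\emptyset$ and
$\tilde u^{(0)}=u^\emptyset=\beta$. Given $S_t$, call
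$\mathrm{Solve}(S_t\cup\{i\})$ for every $i\notin S_t$. Stop if no call returns a
vector. Otherwise let $\tilde u^{(t+1)}$ be a returned vector of least excess,
and let $S_{t+1}$ be its set. Output the coordinate-wise $\preceq$-minimum of all
the $\tilde u^{(t)}$.

By Lemmas \ref{sets} and \ref{solve}(i), every $\tilde u^{(t)}$ is
$\succeq\psi$. It remains to see that one of them is close to $\psi$. Suppose
$\ex(\tilde u^{(t)})\le tc_2\delta$, as is true for $t=0$. Then also
$\ex(u^{S_t})\le tc_2\delta$. For large $c$, every vector $u\succeq\alpha$ of
excess at most $nc_2\delta$ lies in $[v/2,2v]$.

If case (i) of Lemma \ref{sets} holds for $S_t$, then some $u^{S_t\cup\{i\}}$ has
excess at most $tc_2\delta$. The call for this set succeeds, and so
$\ex(\tilde u^{(t+1)})\le(t+1)c_2\delta$. Case (i) cannot hold at $t=n$.
Therefore we reach some $t\le n$ at which case (ii) holds, and there
$\dist(\tilde u^{(t)},\psi)\le(n+1)c_2\delta$. Lemma \ref{second} completes the
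proof.
\end{proof}

\subsection{The oracle algorithm}\label{oraclealg}

\begin{proof}[Proof of Proposition \ref{oracle}]
Let $\theta_0$ be the largest power of $2$ that is at most $1/(8cn)$. The
algorithm has two phases.
\begin{enumerate}
\item Run the search of Lemma \ref{search} on $[2^{-E},1]^n$ with
$\gamma=\kappa=\theta_0/4$. Answer a request $v$ with the signs of
$I(v,\theta_0)-v$, breaking ties arbitrarily. Call the result $v^{(0)}$.
\item For $t=0,1,\dots$ let $v^{(t+1)}$ be the projection of
$I(v^{(t)},\theta_t)$ onto $[2^{-E},1]^n$, and put
$\theta_{t+1}=\theta_t^2/(2\theta_0)$. Output $v^{(t)}$ as soon as
$\theta_t\le2^{-j-3}$.
\end{enumerate}
We have $cn\theta_0^2<\theta_0/4$. By Lemmas \ref{useful}(ii) and \ref{step}, the
labels in the first phase satisfy \eqref{label} for $x^*=u^\eta$. Hence
$\dist(v^{(0)},u^\eta)\le\theta_0/2$.

If $\dist(v^{(t)},u^\eta)\le\theta_t/2$, then Lemmas \ref{useful}(i) and
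\ref{step} give $\dist(v^{(t+1)},u^\eta)\le cn\theta_t^2\le\theta_{t+1}/4$. Since
$\theta_t=\theta_02^{1-2^t}$, the second phase stops after $O(\log(j+1))$ steps,
with additive error at most $2^{-j-3}$. All steps have $\log(1/\theta_t)=O(n+j)$,
which gives the bound on $b$. A floating point request is turned into a real
number by repeated squaring. The operation count follows.

For the Turing implementation, keep $v$, $\nu$, $\tilde m$ and the approximate
minors in floating point form with $O(n+j)$ significant bits. The margin between
$\theta_{t+1}/4$ and $\theta_{t+1}/2$ absorbs the rounding of the iterates. Write
the linear programs in the scaled variables $y$, and keep their solutions as
multiples of $v$. The only coefficients that might be long are the entries of
$\tilde Z$ and the ratios $v_kv_l/\tilde m_i$ in \eqref{Y}. Lemma \ref{subspace}
allows the former to be truncated. Truncating the latter to accuracy $\delta$
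changes the last constraint of \eqref{Y} by at most $5\delta\tilde m$, for which
the proof of Lemma \ref{solve} leaves room. Every linear program then has
$\poly(n,j)$ bits and is solved in polynomial time \cite{GLS}. Finally, truncate
the output to $j+3$ binary places.
\end{proof}

\section{Removing the dependence on the coefficients}\label{compress}

To use Proposition \ref{oracle} directly we would need an $E$ for which
$u^{2^{-E}}$ is close to $u^*$, and no such $E$ works for all coefficients. We
shall instead run $\A$ with a fixed $E$ and give it altered answers. Throughout
this section $a$ is the true coefficient vector, and
\[
N=n+\lceil\log j\rceil+N_0,\qquad \rho=N^3,\qquad M=2^{N^4}.
\]
Here $N_0$ is an absolute constant, large enough for the estimates below. Every
$p\in\PP$ has at most $N^2$ variables and degree at most $2N$. The sum of the
absolute values of its coefficients, which we call its \emph{weight}, is at most
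$(n+3)^{2n}\le2^{N^2}$.

\subsection{Few magnitudes are independent}

The following count is a quantitative relative of Abhyankar's inequality, which
bounds the rational rank of a valuation by a transcendence degree.

\begin{lemma}\label{few}
If $p_1,\dots,p_\rho\in\PP$ do not vanish at $a$, then
$\big|\sum_lc_l\log|p_l(a)|\big|\le M$ for some non-zero
$c\in\{-1,0,1\}^\rho$.
\end{lemma}
\begin{proof}
For $S\subseteq\{1,\dots,\rho\}$ let $p_S=\prod_{l\in S}p_l$. These $2^\rho$
polynomials have weight at most $2^{N^5}$, and they lie in a space of dimension
$G\le(2N^4+1)^{N^2}<2^\rho$. Take a minimal dependent subfamily. By Cramer's rule
it satisfies a relation $\sum_S\gamma_Sp_S=0$ with at most $G+1$ terms and with
integer coefficients $1\le|\gamma_S|\le2^{N^5G}$.

Let $|p_S(a)|\ge|p_{S'}(a)|$ be the two largest values in the subfamily. The
relation gives $|p_S(a)|\le G\,2^{N^5G}|p_{S'}(a)|$. Since $\log G+N^5G\le M$,
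the difference of the indicator vectors of $S$ and $S'$ is the required $c$.
\end{proof}

\subsection{Compressing logarithms}\label{digits}

Put
\[
\epsilon_0=\frac1{4\rho M},\qquad K=2^{\rho^2}(2/\epsilon_0)^\rho,\qquad
\Gamma=8\rho M^2K,\qquad E=\Gamma^{\rho+2}.
\]
Then $\log E=O(N^{10})$.

Suppose we hold a list of fewer than $\rho$ polynomials from $\PP$, possibly
none, that do not vanish at $a$. Let $g$ be the vector of the numbers
$\log|p(a)|$ for $p$ in the list. We decompose $g$ as in \cite{FT}. Start with
$g^{(1)}=g$, and write $\mu_i=\|g^{(i)}\|$. While $\mu_i>4M^2K$, find an integer
$1\le q_i\le K$ and an integer vector $z^{(i)}$ with
$\|q_ig^{(i)}/\mu_i-z^{(i)}\|\le\epsilon_0$, and set
\[
\lambda_i=\mu_i/q_i,\qquad g^{(i+1)}=g^{(i)}-\lambda_iz^{(i)} .
\]
To find $q_i$ and $z^{(i)}$, apply Theorem \ref{lll} with accuracy $\epsilon_0/2$
to a rational vector within $\epsilon_0/(2K)$ of $g^{(i)}/\mu_i$. We have
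$\|z^{(i)}\|\le q_i$ and $\mu_{i+1}\le\epsilon_0\lambda_i$. Zero coordinates
remain zero and a largest coordinate becomes zero, so the process ends after
$k<\rho$ steps. Define
\[
B_i=\rho q_i,\qquad B_*=M+\rho\mu_{k+1}\le\Gamma,\qquad
\lambda_i'=\Gamma^{k+2-i}\qquad(1\le i\le k),
\]
and for $0\le i\le k$ define the tails
\[
\tau_i=B_*+\sum_{l=i+1}^kB_l\lambda_l,\qquad
\tau_i'=B_*+\sum_{l=i+1}^kB_l\lambda_l' .
\]
For $i\ge1$ we have $\lambda_i>4M^2$ and
$\tau_i\le M+2\rho\mu_{i+1}\le M+\lambda_i/(2M)$. For $i\geq0$ we have
$\tau_i'\le2\rho K\,\Gamma^{k+1-i}$. Consequently
\begin{equation}\label{separated}
\lambda_i\ge M\tau_i\quad\text{and}\quad\lambda'_i\ge M\tau'_i\quad(1\le i\le k),
\qquad E\ge M\tau_0' .
\end{equation}

\begin{definition}
A real number $x$ is {\bf covered} by the list if
$x=\sum_{i=1}^kd_i\lambda_i+e$, with integer {\bf digits} $|d_i|\le B_i$ and
{\bf remainder} $|e|\le B_*$. Its {\bf compression} is then
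$x'=\sum_{i=1}^kd_i\lambda'_i+e$.
\end{definition}

By \eqref{separated} the digits are unique, and they can be found one after
another by rounding to the nearest integer in $[-B_i,B_i]$.

\begin{lemma}\label{cover}
If $|x-c\cdot g|\le M$ for a vector $c$ with entries in $\{-1,0,1\}$, then $x$ is
covered.
\end{lemma}
\begin{proof}
Take $d_i=c\cdot z^{(i)}$ and $e=c\cdot g^{(k+1)}+(x-c\cdot g)$.
\end{proof}

Our model has no logarithms, but it does not need them.

\begin{lemma}\label{implement}
Given the list and $p\in\PP$ with $p(a)\ne0$, we can decide with $\poly(N)$
operations whether $x=\log|p(a)|$ is covered. If it is, we can compute $2^{x'}$
with relative error at most $2^{-b-3}$ within the same bound.
\end{lemma}

The proof, by repeated squaring and Newton's iteration for roots, is in Appendix
\ref{appB}. We can now describe the \textbf{simulation}. Start with the empty
list, and run $\A$ with the value of $E$ fixed above. Answer its calls as
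follows.
\begin{enumerate}
\item To a request for $\eta$, answer $2^{-E}$.
\item To a request for $p\in\PP$, compute $p(a)$ exactly. If $p(a)=0$, answer
$0$.
\item If $x=\log|p(a)|$ is covered, answer with the approximation of $2^{x'}$
from Lemma \ref{implement}, with the sign of $p(a)$.
\item If $x$ is not covered, append $p$ to the list and restart $\A$.
\end{enumerate}

\begin{lemma}\label{restarts}
There are fewer than $\rho$ restarts.
\end{lemma}
\begin{proof}
Suppose that $p_1,\dots,p_\rho$ are appended. Take $c$ from Lemma \ref{few}, and
let $l$ be its last non-zero position. By Lemma \ref{cover}, $\log|p_l(a)|$ is
covered by the list $p_1,\dots,p_{l-1}$. So $p_l$ would not have been appended.
\end{proof}

\subsection{The altered answers belong to another system}

We need an elementary fact, which is proved in Appendix \ref{appB}.

\begin{lemma}\label{generic}
Consider $H$ non-zero real polynomials of degree at most $D$, all of whose
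non-zero coefficients have absolute value at least $c$. Let $0<\Delta\le1$ and
$\gamma=\Delta/(2HD+2)$. There is a point with all coordinates in $[1,1+\Delta]$
at which every one of the polynomials has absolute value at least $c\gamma^D$.
\end{lemma}

\begin{lemma}\label{realize}
Suppose that at most $2^N$ calls have been answered since the last start of $\A$.
Then there are a valid $a'$ and $\eta'\in[2^{-E},1]$ such that all these answers
are correct for a $b$-bit oracle for $(a',\eta')$, and the perturbed solution
$u'$ for $(a',\eta')$ satisfies $\|u'-u^*\|\le2^{-j-1}$.
\end{lemma}
\begin{proof}
Let $p_1,\dots,p_J$ be the requested polynomials that do not vanish at $a$. Let
$\varsigma_l$ be the sign of $p_l(a)$, let $x_l=\log|p_l(a)|$, and let $x'_l$ be
its compression.

We treat the perturbation as one more digit, above all the others. Choose
$\lambda_0\ge M\tau_0$ so large that $\|u^\eta-u^*\|\le2^{-j-3}$ for all
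$\eta\le2^{1-\lambda_0}$. This is possible by Lemma \ref{limit}, and $\lambda_0$
is used only in this proof. Put $\lambda'_0=E$, $x_0=-\lambda_0$ and $x_0'=-E$.
Now \eqref{separated} holds for $i=0$ as well. For $0\le l\le J$ we can write
\[
x_l=d^{(l)}\cdot\lambda+e_l,\qquad x'_l=d^{(l)}\cdot\lambda'+e_l ,
\]
with the same digit vector $d^{(l)}\in\Z^{k+1}$ and the same remainder $e_l$ in
both.

\smallskip
\emph{A formula.} Let $\Delta=2^{-b-3}$. Fix a vector $\bar u$ with $j+3$ binary
places such that $\|\bar u-u^*\|\le2^{-j-3}$. Let $\Psi(t_0,\dots,t_J)$ state
that $0<t_0\le1$ and that there are a valid $a'$ and $u'\in[0,1]^n$ such that
\begin{itemize}
\item $u'=\min\{\one,\ t_0\one+\bar P(u')\}$, where $\bar P$ has coefficients
$a'$, and $\|u'-\bar u\|\le2^{-j-2}$;
\item $p(a')=0$ for every request $p$ that was answered $0$;
\item $|\varsigma_lp_l(a')-t_l|\le\Delta t_l$ for $1\le l\le J$.
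\end{itemize}
For every $y\in[1,1+\Delta]^{J+1}$, the formula is true at the point $2^xy$, with
$a'=a$. It suffices to find one such $y$ for which it is also true at $2^{x'}y$.
Indeed, a witness $a'$ at that point, together with $\eta'=2^{-E}y_0$, has all
the required properties.

The formula has $O(N^2)$ quantified variables and at most $2^N+1$ free ones. It
uses $2^{O(N)}$ polynomials, of degree at most $2N$ and with coefficients of
$2^{O(N)}$ bits. By Theorem \ref{qe}, its truth depends only on the signs of $H$
non-zero integer polynomials $f(t)$, of degree at most $D$ and weight at most
$2^W$, where
\[
D,\ W,\ \log H\ \le\ 2^{O(N^3)} .
\]
(For the weight, note that each $f$ has at most $(J+2)^D$ monomials.) We shall
choose $y$ so that every $f$ has the same sign at $2^xy$ and at $2^{x'}y$.

\smallskip
\emph{Leading terms.} Write $f=\sum_\alpha c_\alpha t^\alpha$, and put
$d(\alpha)=\sum_l\alpha_ld^{(l)}$ and $e(\alpha)=\sum_l\alpha_le_l$. Let $d^*$ be
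the lexicographically largest $d(\alpha)$ among the monomials of $f$, and define
\[
f_0(y)=\sum_{\alpha:\ d(\alpha)=d^*}c_\alpha2^{e(\alpha)}y^\alpha .
\]
Consider any other monomial $\alpha$ of $f$, and let $i$ be the first position in
which $d(\alpha)$ and $d^*$ differ. By \eqref{separated},
\[
\alpha\cdot x-d^*\cdot\lambda\ \le\ -\lambda_i+2D\tau_i\ \le\ -(M-2D)B_* ,
\]
and the same bound holds for $\alpha\cdot x'-d^*\cdot\lambda'$. Since
$y^\alpha\le2^D$, both
\[
2^{-d^*\cdot\lambda}f(2^xy)\qquad\text{and}\qquad
2^{-d^*\cdot\lambda'}f(2^{x'}y)
\]
differ from $f_0(y)$ by at most $2^{W+D-(M-2D)B_*}$.

The non-zero coefficients of $f_0$ have absolute value at least $2^{-DB_*}$. By
Lemma \ref{generic} there is one $y$ with $|f_0(y)|\ge2^{-DB_*}\gamma^D$ for all
$f$, where $\log(1/\gamma)\le2^{O(N^3)}$. Since $B_*\ge1$ and $M=2^{N^4}$,
\[
(M-3D)B_*>W+D+D\log(1/\gamma).
\]
So the error is smaller than $|f_0(y)|$, and both values of $f$ have the sign of
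$f_0(y)$.
\end{proof}

\subsection{A strongly polynomial algorithm for max/minPPSs}

For rational input we also need an explicit rate in Lemma \ref{limit}. It is
proved in Appendix \ref{appB}.

\begin{lemma}\label{rate}
If the coefficients have numerators and denominators of at most $L$ bits, then
$\|u^\eta-u^*\|\le2^{-j-1}$ for all $\eta\le2^{-E_0}$, where
$E_0=(L+j)(2n)^{O(n)}$.
\end{lemma}

\begin{theorem}\label{main}
Given a max/minPPS $x=P(x)$ in SNF with $n$ variables, and an integer $j\ge2$, a
vector $v$ with $\|q^*-v\|\le2^{-j}$ can be computed deterministically
\begin{itemize}
\item[(i)] with $\poly(n,\log j)$ operations, for arbitrary real coefficients;
\item[(ii)] with $\poly(n,j)$ operations on numbers of $\poly(|P|,j)$ bits, for
rational coefficients.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Run the simulation of Section \ref{digits}. With a correct oracle, $\A$ stops
after $\poly(n,\log j,\log E)=\poly(N)<2^N$ operations. By Lemma \ref{realize}
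and induction on the number of calls, every run of $\A$ in the simulation is an
initial part of a run with a correct oracle. So each run has $\poly(N)$
operations. Each call costs $\poly(N)$ further operations, by Gaussian
elimination and Lemma \ref{implement}.

By Lemma \ref{restarts}, one of the first $\rho$ runs is completed. Its output
$\hat u$ is within $2^{-j-2}$ of the vector $u'$ of Lemma \ref{realize}, and
hence within $2^{-j}$ of $u^*$. Return $v=\one-\hat u$.

(ii) Let $T=\poly(n,\log j)$ bound the number of operations in (i), and let $L$
be the largest bit length of an input numerator or denominator. Form
$2,2^2,2^4,\dots$ by repeated squaring, until the result exceeds all these
integers or $T$ squarings have been made.

If $2^{2^T}$ does not exceed them all, then $L\ge2^T$. Run the algorithm of (i),
representing each number by a pair of integers. An operation at most doubles the
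largest bit length and adds one. So all numbers have $O(2^TL)=O(L^2)$ bits.

Otherwise $L\le2^T$, and we know $L$ within a factor of $2$. Take $\eta=2^{-E}$
with $E\ge E_0$ from Lemma \ref{rate}, so that $\log E=\poly(n,\log j)$. Run the
Turing implementation of $\A$ with true answers. To answer a call, clear
denominators and compute $p(a)$ by Berkowitz's division-free algorithm
\cite{Berkowitz}. Then find its exponent and its leading $b+2$ bits by binary
search. This takes $\poly(n)+O(\log L+b)$ operations on numbers of
$\poly(n,L,j)$ bits, and the answer has length $\poly(n,j)$. The number $\eta$
occurs only in floating point form. By Proposition \ref{oracle} and Lemma
\ref{rate}, the total number of operations is $\poly(n,j)$ and the output is
within $2^{-j}$ of $u^*$.
\end{proof}

\section{Computing an $\epsilon$-optimal policy in strongly polynomial time}

\begin{theorem}\label{policy}
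A $2^{-j}$-optimal policy for a max/minPPS can be computed within the bounds of
Theorem \ref{main}(i) and (ii).
\end{theorem}
\begin{proof}
Let $\delta=2^{-j}/(4n)$, and treat the equations of form M one at a time. Fixing
the current equation in its two possible ways gives two max/minPPSs. By Lemma
\ref{limit}, some policy attains the LFP of the current system. The system that
agrees with this policy has its LFP between these two equal vectors, so it has
the same LFP.

Approximate all three LFPs within $\delta$. Keep the system whose approximation
is nearer to that of the current one. The two approximations are then within
$2\delta$, so the true LFP moves by at most $4\delta$. After at most $n$ rounds
we have a policy $\sigma$ with $\|q^*_\sigma-q^*\|\le4n\delta$.
\end{proof}

Because the bound in Theorem \ref{main}(i) is polynomial in $\log j$, it also
answers exact questions.

\begin{corollary}\label{exact}
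Suppose the coefficients of a max/minPPS and a threshold $r$ are rationals with
numerators and denominators of at most $L$ bits. Then we can compare $q^*_i$ with
$r$, and compute an exactly optimal policy, with $\poly(n,\log L)$ operations. In
particular, both tasks take polynomial time with a PosSLP oracle, even if the
coefficients are given by arithmetic circuits.
\end{corollary}
\begin{proof}
The set of $t$ for which some fixed point $u\in[0,1]^n$ of $\bar P$ has
$u_i\ge t$ is $(-\infty,u^*_i]$. By Theorem \ref{qe}, $u^*_i$ is therefore a root
of a non-zero integer polynomial of degree $(2n)^{O(n)}$ with coefficients of
$L(2n)^{O(n)}$ bits. The same holds after fixing any policy. By the standard root
separation bound, any two of the numbers $r$, $q^*_i$, $(q^*_\sigma)_i$ are equal
or differ by more than $2^{-j}$, for some $j=L(2n)^{O(n)}$. Apply Theorems
\ref{main}(i) and \ref{policy} with precision $j+2$.

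For circuit inputs, $\log L$ is at most linear in the size of the circuits, and a
PosSLP oracle simulates our model with polynomial overhead \cite{ABKM}.
\end{proof}

\section{Lower bounds, and the case of two players}

The bound in Theorem \ref{main}(i) must grow at least like $\log j$. The equation
$x=x^2/2+1/4$ has LFP $1-1/\sqrt2$. On this input, $T$ operations produce only
rationals of $O(2^T)$ bits. By Liouville's inequality their distance from the LFP
is at least $2^{-O(2^T)}$. Thus $T\ge\log j-O(1)$.

Next we ask whether approximation is needed at all. The \emph{$\tau$-conjecture}
of Shub and Smale \cite{ShubSmale} concerns non-zero univariate polynomials that
are computed from $1$ and the variable by $T$ additions, subtractions and
multiplications. It asserts that such a polynomial has at most $\poly(T)$ integer
roots. The following proof uses the generic path method of \cite{ShubSmale}.

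\begin{proposition}
If the $\tau$-conjecture holds, no algorithm decides whether $q^*_i\ge r$, for
all real coefficients and thresholds, with $\poly(n)$ operations. This is so even
for systems without $\max$ and $\min$.
\end{proposition}
\begin{proof}
Take $x_i=x_i^2/2+(1-c_i)/2$ for $1\le i\le n$, and $x_0=\frac1n\sum_ix_i$. For
$c\in(0,1)^n$ we have $q^*_0\ge1-t/n$ if and only if $\sum_i\sqrt{c_i}\le t$.
Suppose this is decided with $T$ operations. Run the algorithm on $c_i=y_i^2$ and
$t=\sum_iy_i$, where $y_1,\dots,y_n\in(0,1)$ are algebraically independent. Keep
each intermediate value as a quotient of integer polynomials in $(c,t)$.

A slightly smaller $t$ has the opposite answer. So some comparison tests a
non-zero polynomial $f(c,t)$ that vanishes at this input, and $f$ is computed by
$O(T+n)$ ring operations. By algebraic independence,
$f(y_1^2,\dots,y_n^2,\sum_iy_i)$ is the zero polynomial in $y$. Hence so is
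$f(y_1^2,\dots,y_n^2,\sum_i\pm y_i)$, for every choice of signs.

Now choose positive integers $y_i$ such that the $2^n$ signed sums are distinct
and $f(y_1^2,\dots,y_n^2,t)$ is not identically zero in $t$. This requires one
non-zero polynomial of degree $2^{O(T+n)}$ not to vanish, so we can take
$y_i\le2^{O(T+n)}$. We obtain a non-zero polynomial in $t$ with $2^n$ integer
roots that is computed by $O(n(T+n))$ ring operations.
\end{proof}

Finally we turn to branching simple stochastic games, whose values are the LFPs
of max-minPPSs \cite{rmdp}. We have not been able to extend Theorem \ref{main} to
them. The next proposition shows that this would require solving finite games
exactly. Its first step is essentially the reduction used in \cite{rmdp} for the
qualitative problem.

\begin{proposition}\label{games}
Suppose the LFP of a rational max-minPPS can be approximated within $1/8$ in
strongly polynomial time. Then one can decide in strongly polynomial time whether
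a stopping simple stochastic game with rational probabilities has value greater
than $1/2$.
\end{proposition}
\begin{proof}
Let the game have $n$ non-terminal vertices, with value $w$ at vertex $1$. Write
its optimality equations in variables $u_1,\dots,u_n$, with payoff $0$ at the
losing terminal and payoff $u_0$ at the winning one. Add the equation
$u_0=2u_1-u_1^2$. In the variables $x=\one-u$ this is a max-minPPS.

For fixed $u_0\ge0$ the game equations have a unique solution, and it has
$u_1=wu_0$. Hence $u^*_1=0$ if $w\le1/2$, and $u^*_1=2-1/w$ otherwise. Let $D$ be
the product of the denominators of the probabilities. By Cramer's rule, $w$ is a
fraction with denominator at most $(2D)^n$. So in the second case
$u_1^*\ge2\zeta$, where $\zeta=(2D)^{-n}/2$ takes polynomially many operations to
compute.

Add the equation $x_{n+1}=(1-\zeta)x_1x_{n+1}+\zeta$. Then
$q^*_{n+1}=\zeta/(\zeta+(1-\zeta)u^*_1)$. This is $1$ if $w\le1/2$, and at most
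$1/2$ otherwise.
\end{proof}

Simple stochastic games are now solvable in polynomial time \cite{OpenAI}, but we
know of no strongly polynomial algorithm for them in general; see \cite{LXF} for
a fixed number of random vertices. If the game has only one player, the
construction yields a max/minPPS. Thus Theorem \ref{main}, already for constant
$j$, contains the exact threshold problem for finite stopping MDPs.

\appendix

\section{Omitted material from Section \ref{defs}}\label{appA}

\begin{proof}[Proof of Lemma \ref{search}]
Let $g=\kappa/3$ and $y^*=(\log x^*)/g$. For $p\in\rat^d$, let $\bar p$ be its
projection onto $[R_1/g,R_2/g]^d$. Let $v(p)$ be a floating point vector in the
cube with $\|(\log v(p))/g-\bar p\|\le1$; it can be found in polynomial time. Run
the algorithm of Theorem \ref{prices} with
$R=\lceil(|R_1|+|R_2|+\gamma)/g\rceil+2$. Answer $p$ with the labels for $v(p)$,
except that a coordinate with $p_i\ne\bar p_i$ gets the sign of $\bar p_i-p_i$.

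Fix $h$, and let $t_l=\lfloor hy^*_l-\gamma/g-1\rfloor$. Suppose that $t_i-hp_i$
is maximal and non-negative. Put $\Delta_l=h(y^*_l-p_l)$. Then
$\Delta_i\ge\gamma/g+1$, and $\Delta_l\le\Delta_i+1$ for all $l$.

If $p_i\ne\bar p_i$, the label is the sign of $y^*_i-p_i$, which is $h$.
Otherwise, with $v=v(p)$, we have $h\log(x^*_i/v_i)\ge g(\Delta_i-1)\ge\gamma$.
For every $l$, the number $\bar p_l$ lies between $p_l$ and $y^*_l$, so
\[
h\log(x_l^*/v_l)\le g(\max\{0,\Delta_l\}+1)\le g(\Delta_i+2).
\]
The premise of \eqref{label} therefore holds, and again the label is $h$.

Theorem \ref{prices} now applies for both signs, and gives
$\|\hat p-y^*\|\le\gamma/g+2$. Hence $\dist(v(\hat p),x^*)\le\gamma+3g$.
\end{proof}

\section{Omitted material from Section \ref{compress}}\label{appB}

\begin{proof}[Proof of Lemma \ref{implement}]
Represent each $g^{(i)}_l$, $\mu_i$, $\lambda_i$, $B_*$ and each remainder as a
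rational combination of $1=\log2$, the entries of $g$, and $x$. Each step of the
decomposition multiplies the common denominator by $q_i\le K$, and at most
doubles the largest sum of absolute values of coefficients. So all coefficients
have $\poly(N)$ bits.

To find the sign of such a combination, clear denominators and compare two
products of powers of known positive reals. By repeated squaring this takes
$\poly(N)$ operations. Binary search with these sign tests gives the rational
approximations needed for Theorem \ref{lll}. It also gives the digits of $x$, and
one more test decides whether $|e|\le B_*$.

It remains to compute $2^{x'}=2^{\sum_id_i\lambda_i'}\cdot2^e$. The first factor
is a power of $2$ whose exponent is an integer of $\poly(N)$ bits. The second is
$X^{1/q}$, for a computable real $X>0$ and an integer $q$ of $\poly(N)$ bits.
Since $|e|\le\Gamma$, binary search on the exponent and then on the leading bits
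finds $y=(1+\epsilon)X^{1/q}$ with $0\le\epsilon\le1/(2q)$.

Now iterate $y\mapsto y-(y^q-X)/(qy^{q-1})$. By convexity and Taylor's theorem,
each step replaces $\epsilon$ by a number in $[0,q\epsilon^2]$. Thus $q\epsilon$
is at least squared, and $O(\log b)=O(N)$ steps suffice.
\end{proof}

\begin{proof}[Proof of Lemma \ref{generic}]
We prove, by induction on the number of variables, that one can have
$|f(y)|\ge c\gamma^{\deg f}$ for all the polynomials $f$. With no variables this
is the hypothesis. Otherwise, let $f$ have degree $d_f$ in the last variable,
with leading coefficient $f_1$. By induction, fix the other variables so that
$|f_1|\ge c\gamma^{\deg f_1}$ for all $f$.

The resulting univariate polynomials have at most $HD$ complex roots in total.
Since $2\gamma HD<\Delta$, some point of $[1,1+\Delta]$ is at distance at least
$\gamma$ from all of them. At this point
$|f|\ge|f_1|\gamma^{d_f}\ge c\gamma^{\deg f}$.
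\end{proof}

\begin{proof}[Proof of Lemma \ref{rate}]
Let $Y$ be the set of $\eta\in(0,1)$ such that
$\|u^\eta-u^{\eta'}\|>2^{-j-1}$ for some $\eta'\in(0,\eta)$. It is defined by an
existential formula with $2n+1$ quantified variables and $O(n)$ polynomials of
degree at most $2$, whose coefficients have $O(nL+j)$ bits. By Theorem \ref{qe},
membership in $Y$ depends only on the signs of univariate integer polynomials
with coefficients of $(L+j)(2n)^{O(n)}$ bits.

By Cauchy's bound, for a suitable $E_0$ of the stated size, none of these
polynomials has a root in $(0,2^{-E_0}]$. This interval is therefore contained in
$Y$ or disjoint from it. By Lemma \ref{limit}, all small enough $\eta$ lie
outside $Y$, so it is disjoint. Letting $\eta'$ tend to $0$ gives the claim.
\end{proof}

\end{document}
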